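\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{notn}[theorem]{Notation}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Endo}{End}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\G}{{\mathcal G}}

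\begin{document}

\title[Prime spectra of quantum cluster algebras]{Noetherian properties and prime spectra of quantum cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U_q$ be a quantum upper cluster algebra over an algebraically closed field, of any skew-symmetrizable type and with the frozen variables inverted, whose exchange matrix has a reddening sequence. We show that, for every value of $q$, $\U_q$ is a finitely generated noetherian domain that is Auslander--Gorenstein and Cohen--Macaulay.

When $q$ is not a root of unity we relate the ideals of $\U_q$ to the singularities of the classical cluster variety $V$. Every ideal lies in a centrally generated ideal, with a quotient whose Gelfand--Kirillov dimension is at most the dimension of the singular locus of $V$. Hence, if $V$ is smooth, every ideal is centrally generated, every prime ideal is completely prime, and $\U_q$ is simple precisely when its quasi-commutation matrix is non-singular. The proof is by reduction to roots of unity in positive characteristic.

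In characteristic $0$ the analogous description of the Poisson ideals of the upper cluster algebra holds if and only if $V$ is smooth. In that case the prime spectrum of $\U_q$ is homeomorphic to the Poisson prime spectrum of its semiclassical limit.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the ring theory of the quantum cluster algebras of Berenstein and Zelevinsky \cite{BZ}. Much of the literature begins with a known algebra and finds a cluster structure on it. Fish and Jordan \cite{FJ} began instead with a quiver and asked what kind of ring it produces. For the Dynkin quivers of type $A$ and the periodic quivers $P^{(1)}$, each with an even number of vertices, they showed that the quantum cluster algebra is simple noetherian when $q$ is not a root of unity, and that the cluster algebra is Poisson simple. Their proofs use presentations as factors of iterated skew polynomial rings. No such presentations are known in general, and our aim is to treat the same questions without them.

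The data are a skew-symmetric integer form $\Lambda$ on $\Z^m$ and a compatible $m\times n$ exchange matrix $B$, with columns $b_k$. They determine a quantum torus, with
\[X^gX^h=q^{\Lambda(g,h)/2}X^{g+h},\qquad g,h\in\Z^m,\]
and further quantum tori, in the same division ring, obtained by repeatedly replacing a generator $X^{e_k}$ by
\begin{equation}\label{exch}
X^{-e_k+[-b_k]_+}+X^{-e_k+[b_k]_+}.
\end{equation}
The intersection of these tori is the quantum upper cluster algebra $\U_q$. It coincides with the quantum cluster algebra for acyclic quivers \cite{BZ}, and so for those in \cite{FJ}. We write $\U_1$ for its commutative counterpart and $V=\Spec\U_1$ for the cluster variety.

Some hypothesis is needed, as $\U_1$ need not be finitely generated \cite{Sp}. We make the customary one, that $B$ has a \emph{reddening sequence}. This holds for acyclic matrices, for Banff quivers \cite{BM}, for all mutation-finite quivers other than those of once-punctured closed surfaces and of type $X_7$ \cite{Mi}, for braid varieties, which include open Richardson and positroid varieties \cite{CGGLSS}, and for the iterated skew polynomial rings considered in \cite{Y}. Under this hypothesis we prove the following.
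\begin{itemize}
\item For every $q$, $\U_q$ is a finitely generated noetherian domain of Gelfand--Kirillov dimension $m$, and it is Auslander--Gorenstein and Cohen--Macaulay (Theorem~\ref{noeth}).
\item If $q$ is not a root of unity then each ideal $I$ of $\U_q$ is contained in a centrally generated ideal $I'$ with $\GK(I'/I)\leq\dim\Sing V$. If $V$ is smooth then $\Spec\U_q$ is homeomorphic to the spectrum of the Laurent polynomial ring $\K[\ker\Lambda]$, and $\U_q$ is simple if and only if $\det\Lambda\neq0$ (Theorem~\ref{spec}).
\item If also the characteristic is $0$ and $V$ is smooth then the prime and primitive spectra of $\U_q$ are homeomorphic to the Poisson prime and Poisson primitive spectra of $\U_1$ (Corollary~\ref{homeo}). This is Goodearl's conjecture on semiclassical limits \cite{G} for these algebras.
\end{itemize}
To our knowledge, away from roots of unity the noetherian property had been obtained only for special families, usually by identifying the algebra with an iterated skew polynomial ring or a factor of one \cite{FJ,GY1}, a quantum double Bruhat cell \cite{GY2} or a skein algebra \cite{BKL,Mu2}. Ideals in the acyclic case were studied by Zwicknagl \cite{Zw}.

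Section 2 recalls the definitions. In Section 3 we construct a basis of $\U_q$ that is compatible with every change of ground ring. It is modelled on the theta basis of Gross, Hacking, Keel and Kontsevich \cite{GHKK}, which was quantized in the skew-symmetric case by Davison and Mandel \cite{DM}. Since we need all skew-symmetrizable types and all ground rings, we give a direct construction that does not use positivity. It relies on a factorization of automorphisms, due in essence to Kontsevich and Soibelman \cite{KS}, and on Qin's idea of confining a Laurent polynomial between a degree and a codegree \cite{Q}.

In Section 4 the basis is used to degenerate $\U_q$ to a Gorenstein union of quantum toric varieties. The commutative prototype is \cite[Section 8]{GHKK}. The results also apply to the quantized cluster Poisson varieties of Fock and Goncharov \cite{FG}.

Section 5 shows that, at suitable roots of unity, $\U_q$ is an Azumaya algebra over the smooth locus of $V$. Muller, Nguyen, Trampel and Yakimov \cite{MNTY} proved this in characteristic $0$, assuming that $\U_q$ is finitely generated and equal to the quantum cluster algebra. We need it in positive characteristic and without those assumptions.

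In Section 6 we determine the prime spectrum by specializing $q$ to roots of unity of large order. The same method gives a Bernstein inequality for modules. Section 7 deals with the Poisson analogues. We do not know whether smoothness can be omitted from the description of $\Spec\U_q$; see Remark~\ref{question}.

\section{Quantum upper cluster algebras}
We fix an algebraically closed field $\K$, an element $q\in\K^*$ and a square root $q^{1/2}$. As it will be necessary to move between fields, the definitions are made over a \emph{ground ring} $(R,v)$, that is, a commutative domain $R$ with a unit $v$. Every ground ring is an algebra over $\A=\Z[v^{\pm1}]$, where $v$ is an indeterminate. We write $\N_0$ for the non-negative integers and $[a]_+=\max(a,0)$, applied entrywise to vectors.

\begin{notn}\label{pair}
Let $m\geq n\geq1$ and let $M=\Z^m$, with standard basis $e_1,\dots,e_m$. Let $\Lambda$ be a skew-symmetric integer form on $M$ and let $B=(b_{ij})$ be an $m\times n$ integer matrix with columns $b_1,\dots,b_n$. We assume that they are \emph{compatible}, meaning that there are positive integers $d_k$ with
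\begin{equation}\label{compat}
\Lambda(b_k,g)=d_kg_k,\qquad g\in M,\ 1\leq k\leq n.
\end{equation}
Let $2r$ be the rank of $\Lambda$ and let $M_0$ be its kernel. By \eqref{compat}, the $b_k$ are linearly independent modulo $M_0$, and the first $n$ coordinates vanish on $M_0$. Put
\[P=\N_0b_1+\dots+\N_0b_n,\qquad \omega(g)=\Lambda(g,e_1+\dots+e_n).\]
The linear form $\omega$ is zero on $M_0$ and positive on $P\setminus\{0\}$. Each set $(g+P)\cap(h-P)$ is finite.

The quantum torus $T$ has $R$-basis $\{X^g:g\in M\}$, with $X^gX^h=v^{\Lambda(g,h)}X^{g+h}$. We write $[f]_g$ for the coefficient of $X^g$ in $f$ and $\supp f=\{g:[f]_g\neq0\}$. Let $\widehat T$ be the algebra of formal sums whose support lies in finitely many translates of $P$. An element $f\in\widehat T$ is \emph{pointed at $g$} if $[f]_g=1$ and $\supp f\subseteq g+P$. Pointed elements are units.

For a submonoid $Q$ of $P$, let $\G(Q)$ be the group of $R$-algebra automorphisms of $\widehat T$ that commute with these formal sums and send each $X^g$ to an element pointed at $g$ with support in $g+Q$. Any homomorphism $T\to\widehat T$ with this effect on monomials extends uniquely to an element of $\G(Q)$. Products and inverses in $\G(Q)$ can be computed using only series supported in translates of $Q$, so they do not depend on the ambient monoid $P$.
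\end{notn}

\begin{example}\label{elem}
Let $0\neq p\in P$, let $e$ be the positive generator of $\Lambda(p,M)$ and let $c\in R$. For $g\in M$ with $\Lambda(p,g)=ae$, put
\[\psi_{p,c}(X^g)=\begin{cases}
X^g\prod_{i=1}^{a}(1+cv^{(2i-1)e}X^p)&\text{if }a\geq0,\\
X^g\prod_{i=1}^{-a}(1+cv^{-(2i-1)e}X^p)^{-1}&\text{if }a<0.
\end{cases}\]
When $v$ and $c$ are indeterminates this is conjugation by $F(X^p)$, where $F$ is the power series over $\Q(v,c)$ with $F(0)=1$ and $F(v^{2e}y)=(1+cv^ey)F(y)$. By specialization, $\psi_{p,c}\in\G(\N_0p)$ over any ground ring. The same formulae define an automorphism of the quotient division ring of $T$. Over $\A$,
\begin{equation}\label{first}
[\psi_{p,c}(X^g)]_{g+p}=c\,\frac{v^{\Lambda(p,g)}-v^{-\Lambda(p,g)}}{v^e-v^{-e}}.
\end{equation}
\end{example}

\begin{defn}\label{upper}
The \emph{seeds} are the vertices of the $n$-regular tree with edges labelled $1,\dots,n$, and $\mu_kt$ is the neighbour of $t$ along the edge labelled $k$. Each seed carries a compatible pair $(\Lambda_t,B_t)$, with the same $d_k$, and hence objects $b_k^t$, $P_t$, $T_t$ and $\widehat T_t$. The initial seed $t_0$ carries $(\Lambda,B)$.

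Let $t'=\mu_kt$. When two adjacent seeds are under discussion we write $b_j$ and $b_j'$ for the columns of $B_t$ and $B_{t'}$. Let $\rho=\rho_{t,t'}$ be the automorphism of $M$ that sends $e_k$ to $-e_k+[-b_k]_+$ and fixes the other $e_i$. The mutation rules of \cite{BZ} can be written
\begin{equation}\label{mut}
\Lambda_{t'}(g,h)=\Lambda_t(\rho g,\rho h),\quad \rho b_k'=-b_k,\quad \rho b_j'=b_j+[b_{kj}]_+b_k\quad(j\neq k).
\end{equation}
So $X^g\mapsto X^{\rho g}$ is an isomorphism $T_{t'}\to T_t$, also denoted $\rho$. Let $\psi=\psi_{b_k,1}^{-1}$. Then $\psi\rho$ sends $X^{e_k}$ to the element \eqref{exch} and $X^{e_i}$ to $X^{e_i}$ for $i\neq k$. We use the maps $\psi\rho$ to identify the quotient division rings of all the $T_t$. Writing $f_t$ for the Laurent expansion of $f$ in $T_t$, the elements $f$ of $T_t\cap T_{t'}$ correspond to the pairs of Laurent polynomials such that
\begin{equation}\label{glue}
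f_t=\psi\rho(f_{t'})\quad\text{in }\widehat T_t.
\end{equation}
The \emph{quantum upper cluster algebra} is $\U(R,v)=\bigcap_tT_t$. We put
\[\U_q=\U(\K,q^{1/2}),\qquad \U_1=\U(\K,1),\qquad V=\Spec\U_1.\]
The monomials of $T_t$ are written $X_t^g$, and the $x_{i;t}=X_t^{e_i}$ are the \emph{cluster variables}. Those with $i>n$ are \emph{frozen} and are units of $\U(R,v)$. As \eqref{glue} survives specialization, there is a homomorphism $\U(\A,v)\to\U(R,v)$.
\end{defn}

We shall use the following standard facts. They combine the quantum Laurent phenomenon \cite{BZ} and the existence of quantum $F$-polynomials \cite{Tr} with the properties of $g$-vectors in \cite{FZ,NZ}, which rest on the sign-coherence theorem of \cite{GHKK}.

\begin{prop}\label{known}
Let the ground ring be $\A$ and let $s,t$ be seeds.
\begin{enumerate}
\item Each $x_{i;s}$ belongs to $T_t$ and is pointed there, at $G_{t,s}e_i$ say.
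\item $G_{t,s}\in GL_m(\Z)$ and $G_{t,s}B_s=B_tC_{t,s}$, where $C_{t,s}$ is the matrix of $c$-vectors of $s$ with respect to $t$.
\item If $t'=\mu_kt$ then row $k$ of one of $G_{t,s}$ and $G_{t',s}$ has no positive entry. If this is so for $G_{t,s}$ then $G_{t,s}=\rho_{t,t'}G_{t',s}$.
\end{enumerate}
\end{prop}

Comparing leading terms in the commutation relations of the $x_{i;s}$ gives
\begin{equation}\label{isom}
\Lambda_t(G_{t,s}g,G_{t,s}h)=\Lambda_s(g,h).
\end{equation}
The $x_{i;s}$ are units of $\widehat T_t$, so each $X_s^h$ has an expansion in $\widehat T_t$, pointed at $G_{t,s}h$. Hence there is an automorphism $\alpha_{t,s}\in\G(P_t)$ such that
\[\alpha_{t,s}(X^{G_{t,s}h})=X_s^h,\qquad h\in M.\]

\begin{defn}
A \emph{reddening sequence} is a path from $t_0$ to a seed $s$ for which $-C_{t_0,s}$ is a permutation matrix. Equivalently, all the $c$-vectors of $s$ are negative; see \cite{BDP}. Its existence depends only on the top $n\times n$ block of $B$.
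\end{defn}

\emph{For the rest of the paper we assume that there is a reddening sequence.}

\section{A basis for $\U_q$}
The basis will be dual to a family of linear forms that do not depend on the seed. The ground ring is $\A$ unless otherwise stated. For $g\in M$ and a submonoid $Q\subseteq P$, let $Q_0$ be the set of $p\in Q$ with $\Lambda(p,g)=0$, and let $Q_-$ and $Q_+$ consist of $0$ and those $p\in Q$ for which $\Lambda(p,g)$ is negative and positive respectively. Let $Q_{\leq}=Q_-\cup Q_0$ and $Q_{\geq}=Q_0\cup Q_+$.

\begin{lemma}\label{factor}
Let $g\in M$ and $\alpha\in\G(Q)$. Then $\alpha=\gamma\gamma'$ for some $\gamma\in\G(Q_{\leq})$ and $\gamma'\in\G(Q_{\geq})$. The linear form $f\mapsto[\gamma^{-1}(f)]_g$ is the same for all such factorizations.
\end{lemma}
\begin{proof}
Say that two automorphisms \emph{agree below $j$} if, for all $h$, their values on $X^h$ have the same coefficient of $X^{h+p}$ whenever $\omega(p)<j$. Suppose that $\beta\in\G(Q)$ agrees with the identity below $j\geq1$. Let $p\in Q$ with $\omega(p)=j$ and put $\delta(h)=[\beta(X^h)]_{h+p}$. Applying $\beta$ to $X^hX^{h'}$ gives
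\[\delta(h+h')=v^{\Lambda(p,h')}\delta(h)+v^{-\Lambda(p,h)}\delta(h').\]
The left hand side is symmetric, so
\[\delta(h)(v^{\Lambda(p,h')}-v^{-\Lambda(p,h')})=\delta(h')(v^{\Lambda(p,h)}-v^{-\Lambda(p,h)}).\]
Choose $h'$ so that $\Lambda(p,h')$ is the positive generator of $\Lambda(p,M)$. Then $\delta$ is given by \eqref{first} with $c=\delta(h')\in\A$. Hence $\beta$ agrees below $j+1$ with a finite product of automorphisms $\psi_{p,c}$ with $p\in Q$ and $\omega(p)=j$. Up to agreement below $j+1$, these commute with every element of $\G(Q)$.

By induction on $j$, sorting the new factors according to the sign of $\Lambda(p,g)$, we obtain $\alpha=\alpha_-\alpha_0\alpha_+$, where $\alpha_-$, $\alpha_0$ and $\alpha_+$ are convergent products of automorphisms $\psi_{p,c}$ with $p$ in $Q_-$, $Q_0$ and $Q_+$ respectively. This is the only factorization with factors in $\G(Q_-)$, $\G(Q_0)$ and $\G(Q_+)$. Indeed, if the factors in two of them agree below $j$ then their three differences at level $j$ have sum zero and involve disjoint sets of $p$, so each is zero.

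If $p\in Q_0$ then $\psi_{p,c}$ preserves the series supported on each coset of $\Z p$ and fixes those supported on $g+\Z p$. So every element of $\G(Q_0)$ preserves the coefficient of $X^g$. Finally, for any factorization as in the statement we have $\gamma=\gamma_-\gamma_0$ and $\gamma'=\gamma_0'\gamma_+'$. By uniqueness $\gamma_-=\alpha_-$, whence $[\gamma^{-1}(f)]_g=[\alpha_-^{-1}(f)]_g$.
\end{proof}

For seeds $s,t$, $h\in M$ and $f\in\widehat T_t$, put
\[\kappa^t_{s,h}(f)=[\alpha_{t,s}^{-1}(f)]_{G_{t,s}h},\qquad\text{so that}\qquad f=\sum_h\kappa^t_{s,h}(f)X_s^h\ \text{ in }\widehat T_t.\]

\begin{lemma}\label{adjacent}
Let $t'=\mu_kt$ and let $s$ be a seed.
\begin{enumerate}
\item If row $k$ of $G_{t,s}$ has no positive entry then there exists $\beta\in\G(P_t\cap\rho P_{t'})$ such that $\alpha_{t,s}=\psi\beta$ and $\alpha_{t',s}=\rho^{-1}\beta\rho$.
\item If $f\in T_t\cap T_{t'}$ then $\kappa^t_{s,h}(f_t)=\kappa^{t'}_{s,h}(f_{t'})$ for all $h\in M$.
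\end{enumerate}
\end{lemma}
\begin{proof}
(i) The maps $\psi^{-1}\alpha_{t,s}$ and $\rho\alpha_{t',s}\rho^{-1}$ are automorphisms of the completions of $T_t$ with respect to $P_t$ and $\rho P_{t'}$ respectively. By Proposition~\ref{known}(iii) and \eqref{glue}, both send $X^{G_{t,s}e_i}$ to the Laurent polynomial $\rho((x_{i;s})_{t'})$. The support of this polynomial therefore lies in $G_{t,s}e_i+(P_t\cap\rho P_{t'})$, and its inverse is given by the same geometric series in both completions. As the $G_{t,s}e_i$ form a basis of $M$, the two automorphisms come from a single element $\beta$ of $\G(P_t\cap\rho P_{t'})$.

(ii) By symmetry and Proposition~\ref{known}(iii), we may assume that (i) applies. Then $\alpha_{t,s}^{-1}(f_t)=\beta^{-1}\rho(f_{t'})=\rho\alpha_{t',s}^{-1}(f_{t'})$ and $G_{t,s}h=\rho G_{t',s}h$.
\end{proof}

Part (i) of the next lemma is the familiar invariance of reddening sequences under mutation. We include the proof because it also yields (ii).

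\begin{lemma}\label{opposite}
There is a bijection $t\mapsto t^*$ of the set of seeds with the following properties, where $E_t=\alpha_{t,t^*}$.
\begin{enumerate}
\item $G_{t,t^*}P_{t^*}=-P_t$ for every $t$.
\item If $t'=\mu_kt$ then there exists $\beta\in\G(P_t\cap\rho P_{t'})$ such that $E_t=\psi\beta$ and $E_{t'}=\rho^{-1}\beta\rho\,\psi'$, where $\psi'=\psi_{b_k',1}^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_0^*$ be the end of a reddening sequence. By Proposition~\ref{known}(ii) there is a permutation $\sigma$ such that
\begin{equation}\label{opp}
G_{t,t^*}b^{t^*}_{\sigma(j)}=-b^t_j,\qquad 1\leq j\leq n,
\end{equation}
when $t=t_0$. The rule $(\mu_kt)^*=\mu_{\sigma(k)}t^*$ defines an automorphism of the tree. We assume \eqref{opp} for $t$ and prove both (ii) and \eqref{opp} for $t'=\mu_kt$. This suffices, by induction.

Put $s=t^*$, $s'=(t')^*$ and $G=G_{t,s}$, and renumber the variables of $s$ and $s'$ so that $\sigma$ is the identity. By \eqref{compat}, \eqref{isom} and \eqref{opp}, for $j\leq n$ the form $h\mapsto(Gh)_j$ is a negative multiple of $h\mapsto h_j$. Since $G\in GL_m(\Z)$, we have $(Gh)_j=-h_j$. In particular $B_s$ and $B_t$ have the same top block and Lemma~\ref{adjacent}(i) applies. It provides $\beta$ with $E_t=\psi\beta$ and $\alpha_{t',s}=\rho^{-1}\beta\rho$.

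Now $G_{t',s}=\rho^{-1}G$ sends $b_k^s$ to $b_k'\in P_{t'}$. With $a=\rho_{s,s'}e_k$, the variable $x_{k;s'}=X_s^a+X_s^{a+b_k^s}$ is therefore pointed at $G_{t',s}a$ in $T_{t'}$, and so $G_{t',s'}=\rho^{-1}G\rho_{s,s'}$. By \eqref{compat} and \eqref{isom}, $\psi'$ fixes $X^{G_{t',s}e_i}$ for $i\neq k$ and sends $X^{G_{t',s}a}$ to $X^{G_{t',s}a}+X^{G_{t',s}a+b_k'}$. Hence $\alpha_{t',s'}=\alpha_{t',s}\psi'$, which gives (ii). Lastly, by \eqref{mut}, $G_{t',s'}b_k^{s'}=\rho^{-1}b_k=-b_k'$ and, for $j\neq k$,
\[G_{t',s'}b_j^{s'}=\rho^{-1}G(b_j^s+[b_{kj}]_+b_k^s)=-\rho^{-1}(b_j+[b_{kj}]_+b_k)=-b_j'.\qedhere\]
\end{proof}

\begin{notn}
For $g\in M$, define $g^t\in M$ for all seeds $t$ by $g^{t_0}=g$ and, for $t'=\mu_kt$,
\[g^{t'}=\begin{cases}\rho_{t,t'}^{-1}g^t&\text{if }g^t_k\leq0,\\ \rho_{t',t}g^t&\text{if }g^t_k\geq0.\end{cases}\]
Here $g^{t'}_k=-g^t_k$ and the rule is symmetric in $t$ and $t'$. Each map $g\mapsto g^t$ is bijective and \emph{piecewise linear}, by which we mean that it is the restriction of a continuous map that is linear on each cone of a finite complete rational fan.

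Let $\lambda_g^t$ be the linear form on $\widehat T_t$ that Lemma~\ref{factor} attaches to $g^t$ and $E_t\in\G(P_t)$. It specializes to every ground ring. Note that
\begin{equation}\label{triang}
\lambda_g^t(X^{g^t})=1,\qquad \lambda_g^t(X^h)=0\ \text{ unless }g^t\in h+P_t.
\end{equation}
\end{notn}

\begin{lemma}\label{invariant}
Over any ground ring, if $t'=\mu_kt$ and $f\in T_t\cap T_{t'}$ then $\lambda_g^t(f_t)=\lambda_g^{t'}(f_{t'})$ for all $g\in M$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $g^t_k\leq0$, so that $g^t=\rho g^{t'}$. Take $\beta$ as in Lemma~\ref{opposite}(ii) and factorize it, over $\A$, as $\gamma\gamma'$ with respect to $g^t$ and $Q=P_t\cap\rho P_{t'}$. We have $\Lambda_t(b_k,g^t)\leq0$ and $\Lambda_{t'}(b_k',g^{t'})\geq0$. Therefore
\[E_t=(\psi\gamma)\gamma'\quad\text{and}\quad E_{t'}=(\rho^{-1}\gamma\rho)(\rho^{-1}\gamma'\rho\,\psi')\]
are factorizations of the kind that define $\lambda_g^t$ and $\lambda_g^{t'}$. By \eqref{glue},
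\[\lambda_g^t(f_t)=[\gamma^{-1}\psi^{-1}(f_t)]_{g^t}=[\gamma^{-1}\rho(f_{t'})]_{g^t}=\lambda_g^{t'}(f_{t'}).\qedhere\]
\end{proof}

\begin{theorem}\label{basis}
There are elements $\theta_g\in\U(\A,v)$, $g\in M$, and a piecewise linear bijection $g\mapsto\hat g$ of $M$ with the following properties.
\begin{enumerate}
\item In the initial torus, $\supp\theta_g\subseteq(g+P)\cap(\hat g-P)$ and $[\theta_g]_g=[\theta_g]_{\hat g}=1$.
\item $\theta_0=1$ and $\theta_{g+z}=X^z\theta_g$ for all $z\in M_0$.
\item For every ground ring, the images of the $\theta_g$ form an $R$-basis of $\U(R,v)$. In particular $\U(R,v)=R\otimes_\A\U(\A,v)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{triang}, over any ground ring no non-zero element of $\widehat T_t$ is killed by all the $\lambda_h^t$. Also there is a unique $\theta_g^t\in\widehat T_t$, pointed at $g^t$, such that $\lambda_h^t(\theta_g^t)=\delta_{gh}$ for all $h$. We claim that, for each seed $s$ and each $j\in M$, the coefficient $\kappa^t_{s,j}(\theta^t_g)$ is independent of $t$.

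Let $t'=\mu_kt$. Put $u_g=X_t^{g^t}$ if $g^t_k\geq0$ and $u_g=X_{t'}^{g^{t'}}$ otherwise. Then $u_g\in T_t\cap T_{t'}$, and it is pointed at $g^t$ in $T_t$ and at $g^{t'}$ in $T_{t'}$. By Lemma~\ref{invariant}, the matrix $L=(\lambda_h^t(u_g))_{h,g}$ is the same for $t$ and $t'$. By \eqref{triang} it has diagonal entries $1$, and its $(h,g)$ entry is zero unless
\[h^t\in g^t+P_t\quad\text{and}\quad h^{t'}\in g^{t'}+P_{t'}.\]
These conditions define a partial order with finite intervals, so $L$ has an inverse $(a_{hg})$ of the same shape. The series $\sum_ha_{hg}u_h$ converges to $\theta_g^t$ in $\widehat T_t$ and to $\theta_g^{t'}$ in $\widehat T_{t'}$. Applying Lemma~\ref{adjacent}(ii) term by term proves the claim.

Write $\kappa_{s,j}$ for the common value. Taking $t=s$ shows that $\kappa_{s,j}=[\theta_g^s]_j$. Now take the seed $t$ with $t^*=s$ and let $j_0=G_{t,s}^{-1}g^t$. As $\alpha_{t,s}^{-1}(\theta_g^t)$ is pointed at $g^t$, Lemma~\ref{opposite}(i) shows that $\kappa_{s,j_0}=1$ and that $\kappa_{s,j}=0$ unless $j\in j_0-P_s$. Thus $\theta_g^s$ is supported on the finite set $(g^s+P_s)\cap(j_0-P_s)$. For adjacent seeds $t,t'$ the claim gives $\theta_g^t=\sum_j\kappa_{t',j}X_{t'}^j=\psi\rho(\theta_g^{t'})$. So the $\theta_g^s$ are the Laurent expansions of one element $\theta_g\in\U(\A,v)$. When $s=t_0$ we obtain (i), with $\hat g=j_0$.

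For $z\in M_0$, the central element $X^z$ is the same in every seed and is fixed by every $\psi_{p,c}$, and hence by $\G(P)$. Moreover $g$ and $g+z$ give the same factorizations of $E_{t_0}$. This proves (ii).

The images of the $\theta_g$ in $\U(R,v)$ are linearly independent because they are dual to the $\lambda^{t_0}_g$. Let $f\in\U(R,v)$. By Lemma~\ref{invariant}, $c_g=\lambda_g^t(f_t)$ does not depend on $t$. Apply \eqref{triang} to $t_0$ and to the seed $t$ with $t^*=t_0$. If $c_g\neq0$ then
\[g\in\supp f_{t_0}+P\quad\text{and}\quad \hat g\in G_{t,t_0}^{-1}(\supp f_t)-P.\]
As $g\in\hat g-P$, there are only finitely many such $g$. Then $f-\sum c_g\theta_g$ is killed by all the $\lambda_g^{t_0}$ and so is zero.
\end{proof}

\section{Noetherian and homological properties}
From now on, supports and coefficients refer to the initial torus $T$. We filter $\U(R,v)$ by the size of supports and show that the associated graded ring is spanned by monomials.

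\begin{notn}
Choose linearly independent linear forms $\xi_1,\dots,\xi_m:M\to\Z$ that are non-negative on $P$. For $0\neq f\in T$, let $|f|$ be the largest value of $|\xi_i(h)|$ for $1\leq i\leq m$ and $h\in\supp f$. Clearly $|ff'|\leq|f|+|f'|$. Put $\|g\|=|\theta_g|$. By Theorem~\ref{basis}(i),
\[\|g\|=\max_i\max\{-\xi_i(g),\ \xi_i(\hat g)\}.\]
So $\|\cdot\|$ is independent of the ground ring, integer-valued, piecewise linear and positive away from $0$. Let
\[S=\{(g,j)\in M\times\Z:\|g\|\leq j\}.\]
\end{notn}

\begin{lemma}\label{adapted}
\begin{enumerate}
\item If $0\neq f=\sum c_g\theta_g$ then $|f|=\max\{\|g\|:c_g\neq0\}$.
\item For $g,h\in M$,
\[\theta_g\theta_h=v^{\Lambda(g,h)}\theta_{g+h}+\sum_{0\neq p\in P}c_p\theta_{g+h+p},\]
and every $\theta_j$ that occurs on the right has $\|j\|\leq\|g\|+\|h\|$.
\item $S$ is a finitely generated normal monoid without non-trivial units, and $\K[S]$ is Gorenstein.
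\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $i$. Among the $g$ with $c_g\neq0$, choose one with $\xi_i(g)$ minimal and, subject to that, $\omega(g)$ minimal. No other $\theta_h$ occurring in $f$ involves $X^g$, so $g\in\supp f$. Similarly, choosing $\xi_i(\hat g)$ and then $\omega(\hat g)$ maximal, and using the injectivity of $g\mapsto\hat g$, we have $\hat g\in\supp f$. So $|f|\geq\|g\|$ whenever $c_g\neq0$, and the reverse inequality for the maximum is clear.

(ii) This follows from (i), as $v^{-\Lambda(g,h)}\theta_g\theta_h$ is pointed at $g+h$.

(iii) By (ii), $\|\cdot\|$ is subadditive. Its piecewise linear extension is therefore convex, and $S$ is the set of lattice points of a pointed rational polyhedral cone. The interior lattice points are those with $\|g\|\leq j-1$, so they form the set $(0,1)+S$. By the theorems of Hochster and of Danilov and Stanley \cite[Theorem 6.3.5]{BH}, $\K[S]$ is Cohen--Macaulay and its canonical module is the ideal spanned by the interior points. This ideal is principal, so $\K[S]$ is Gorenstein.
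\end{proof}

\begin{notn}
Choose an integer $D>0$ such that $D\|g\|>\omega(g)$ for all $g\neq0$, and put $\deg g=D\|g\|-\omega(g)$. Let $F_d$ be the $R$-span of the finitely many $\theta_g$ with $\deg g\leq d$. Thus $F_0=R$.

Let $R_v[S]$ be the algebra with basis $Y^{(g,j)}$, $(g,j)\in S$, and product
\[Y^{(g,j)}Y^{(h,j')}=v^{\Lambda(g,h)}Y^{(g+h,j+j')}.\]
It is positively graded, with $Y^{(g,j)}$ in degree $Dj-\omega(g)$, and $u=Y^{(0,1)}$ is a central regular element.
\end{notn}

\begin{prop}\label{graded}
The $F_d$ form an algebra filtration of $\U(R,v)$, and
\[\gr\U(R,v)\simeq R_v[S]/uR_v[S].\]
\end{prop}
\begin{proof}
In Lemma~\ref{adapted}(ii), each term with $p\neq0$ has degree less than $\deg g+\deg h$, because $\omega(p)>0$. The first term has degree at most $\deg g+\deg h$, with equality if and only if $\|g+h\|=\|g\|+\|h\|$. So the symbols satisfy $\bar\theta_g\bar\theta_h=v^{\Lambda(g,h)}\bar\theta_{g+h}$ in the case of equality and $\bar\theta_g\bar\theta_h=0$ otherwise. This is the multiplication of the basis $\{Y^{(g,\|g\|)}\}$ of $R_v[S]/uR_v[S]$.
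\end{proof}

Recall that the grade $j(N)$ of a module over a noetherian ring $A$ is the least $i$ with $\operatorname{Ext}^i(N,A)\neq0$. The ring is \emph{Auslander--Gorenstein} if it has finite injective dimension on both sides and, for finitely generated $N$, every submodule of $\operatorname{Ext}^i(N,A)$ has grade at least $i$. It is \emph{Cohen--Macaulay} if $j(N)+\GK N=\GK A$ for all finitely generated $N\neq0$.

\begin{theorem}\label{noeth}
\begin{enumerate}
\item For every noetherian ground ring, $\U(R,v)$ is a finitely generated $R$-algebra and a right and left noetherian domain.
\item For every $q\in\K^*$, $\U_q$ has Gelfand--Kirillov dimension $m$ and is Auslander--Gorenstein and Cohen--Macaulay.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The algebra $R_v[S]$ is generated by finitely many monomials that commute up to powers of $v$. So it is a factor of a quantum affine space over $R$ and is noetherian. By Proposition~\ref{graded}, $\gr\U(R,v)$ is finitely generated and noetherian, and both properties lift to $\U(R,v)$. This is a domain because it lies in $T$.

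(ii) The dimension of $F_d$ is the number of lattice points in the $d$th dilate of an $m$-dimensional polytope, so $\GK\U_q=m$. For the rest we use three known results. First, if the algebra of a positive affine monoid is Gorenstein then its cocycle twists are Artin--Schelter Gorenstein \cite{RZ}. Hence $\K_v[S]$ has finite injective dimension, and so does its factor $\gr\U_q$ by the central regular element $u$. Secondly, a noetherian connected graded algebra of finite injective dimension is Auslander--Gorenstein and Cohen--Macaulay if each graded prime factor other than $\K$ has a non-zero homogeneous normal element of positive degree \cite{Zh}. This applies to $\gr\U_q$, whose generators are normal. Thirdly, the two properties lift from $\gr A$ to $A$ for an $\N_0$-filtration with $F_0=\K$ \cite[Lemma 4.4]{SZ}.
\end{proof}

\begin{cor}\label{Xversion}
Let $L$ be a subgroup of $M$ containing $b_1,\dots,b_n$. The algebra $\{f\in\U_q:\supp f\subseteq L\}$ is a finitely generated noetherian domain that is Auslander--Gorenstein and Cohen--Macaulay.
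\end{cor}
\begin{proof}
It has basis $\{\theta_g:g\in L\}$. The above proofs apply with $S\cap(L\times\Z)$ in place of $S$.
\end{proof}

\begin{rmk}
When $L$ is generated by the $b_k$, this algebra is the intersection of the quantum tori generated by the elements $X_t^{\pm b_k^t}$, that is, the algebra of global functions on the quantized cluster Poisson variety of \cite{FG}. Every skew-symmetrizable matrix is the top block of a compatible pair, by adding principal coefficients, so no condition on its rank is involved.
\end{rmk}

We shall need the following form of generic freeness.

\begin{lemma}\label{free}
Let $I$ be a left ideal of $\U(R,v)$ and let $N=\U(R,v)/I$. There exist $0\neq c\in R$ and $\Delta\subseteq M$ such that, for every commutative $R[c^{-1}]$-algebra $R'$ and every $d$, the $\theta_g$ with $g\in\Delta$ and $\deg g\leq d$ give an $R'$-basis of the image of $R'\otimes F_d$ in $R'\otimes N$.
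\end{lemma}
\begin{proof}
Well-order $M$, first by degree and then lexicographically. Let $\Delta'$ be the set of $g$ such that some element of $I$ has a non-zero multiple of $\theta_g$ as its largest term, and let $\Delta=M\setminus\Delta'$. The monomials indexed by $\Delta'$ generate an ideal of the commutative noetherian ring $\Q[S]/u\Q[S]$. So there are $g_1,\dots,g_l\in\Delta'$ such that each $g\in\Delta'$ has the form $h+g_i$ with $\|g\|=\|h\|+\|g_i\|$.

Choose $f_i\in I$ with largest term $c_i\theta_{g_i}$ and let $c=c_1\cdots c_l$. By Proposition~\ref{graded}, the largest term of $\theta_hf_i$ is $v^{\Lambda(h,g_i)}c_i\theta_g$. Hence, over $R[c^{-1}]$, every $\theta_g$ is congruent modulo $I$ to a combination of elements $\theta_j$ with $j\in\Delta$ and $\deg j\leq\deg g$. These are linearly independent modulo $I$ by the definition of $\Delta$. The statement follows by base change.
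\end{proof}

\section{Roots of unity}
Call an integer $\ell>1$ \emph{good} if it is odd and coprime to the $d_k$ and to the non-zero invariant factors of $\Lambda$. In this section $v=q^{1/2}$ is a root of unity of good order $\ell$. There is no restriction on the characteristic of $\K$, although necessarily $\ell\neq0$ in $\K$.

The centre of $T_t$ is spanned by the $X_t^g$ with $g\in\ell M+M_0$, and it is well known that $T_t$ is an Azumaya algebra of rank $\ell^{2r}$ over it. We shall extend this from the tori to the smooth locus of $V$, by an argument in the style of Brown and Goodearl \cite{BG}. By Theorem~\ref{noeth}, $V$ is an irreducible affine variety of dimension $m$. It is normal because $\U_1$ is an intersection of Laurent polynomial rings. For each seed $t$, the open subset $V_t$ on which $x_{1;t}\cdots x_{n;t}\neq0$ is an algebraic torus.

\begin{lemma}\label{codim}
The complement of $\bigcup_tV_t$ in $V$ has codimension at least $2$.
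\end{lemma}
\begin{proof}
Suppose that a height one prime $\mathfrak p$ of $\U_1$ contains $x_{1;t}\cdots x_{n;t}$ for every $t$. As $\mathfrak p$ is an associated prime of a non-zero principal ideal, there is a rational function $f\notin\U_1$ with $f\mathfrak p\subseteq\U_1$. Then $f$ is a Laurent polynomial in every seed, which is a contradiction.
\end{proof}

\begin{notn}
The map $X^g\mapsto X^{\ell g}$ embeds the commutative initial torus in the centre of the quantum one. Let $\Fr$ denote its extension to the quotient field. The two terms of \eqref{exch} commute up to $v^{\pm2d_k}$, which has order $\ell$, so the $\ell$th power of their sum is the sum of their $\ell$th powers. By induction, $\Fr$ sends each commutative cluster variable $x_{i;t}$ to $x_{i;t}^\ell$. It therefore restricts to an isomorphism from $\U_1$ to a central subalgebra $Z_0$ of $\U_q$. This is the quantum Frobenius map of \cite{FG,NTY}.

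Let $Z_\ell$ be the algebra generated by $Z_0$ and the $X^z$, $z\in M_0$. As $M_0$ is a direct summand of $M$, $Z_\ell$ is obtained from $Z_0$ by freely adjoining $\ell$th roots of $m-2r$ units. So $\Spec Z_\ell\to V$ is finite and \'etale.
\end{notn}

\begin{prop}\label{CM}
The algebra $\U_q$ is a finitely generated maximal Cohen--Macaulay $Z_\ell$-module. There is a constant $D'$, depending on neither $\K$ nor $\ell$, such that $\U_q=Z_0F_{D'\ell}$.
\end{prop}
\begin{proof}
The image under $\Fr$ of the basis element $\theta_g$ of $\U_1$ is pointed at $\ell g$ and has $|\Fr(\theta_g)|=\|\ell g\|$. By Lemma~\ref{adapted}(i), its symbol is $\bar\theta_{\ell g}=\bar\theta_g^{\,\ell}$. So $\gr Z_0$ is spanned by the $\bar\theta_{\ell g}$. Let $D'$ be the sum of the degrees of a finite set of generators of $S$. Reducing exponents modulo $\ell$ shows that $\gr\U_q$ is generated over $\gr Z_0$ in degrees at most $D'\ell$. This gives the second assertion.

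Since $v^{\Lambda(\ell g,h)}=1$, the $\gr Z_0$-module $\gr\U_q$ is isomorphic to the \emph{commutative} ring $\K[S]/u\K[S]$. By Lemma~\ref{adapted}(iii), this is Cohen--Macaulay of dimension $m$. Choose $f_1,\dots,f_m\in Z_0$ whose symbols form a homogeneous system of parameters of $\gr Z_0$. Then $\gr\U_q$ is free of finite rank over the polynomial algebra on these symbols. Lifting a basis, $\U_q$ is free of finite rank over $\K[f_1,\dots,f_m]$, and the first assertion follows.
\end{proof}

\begin{theorem}\label{azumaya}
Let $\mathfrak m$ be a maximal ideal of $Z_\ell$ lying over a smooth point of $V$. Then $(\U_q)_{\mathfrak m}$ is a free $(Z_\ell)_{\mathfrak m}$-module and $\U_q/\mathfrak m\U_q\simeq M_{\ell^r}(\K)$.
\end{theorem}
\begin{proof}
Let $W$ be the inverse image in $\Spec Z_\ell$ of the smooth locus of $V$. It is smooth so, by Proposition~\ref{CM} and the Auslander--Buchsbaum formula, $\U_q$ is locally free on $W$. Over $V_t$, the algebras $\U_q$ and $Z_\ell$ become $T_t$ and its centre. Hence the rank is $\ell^{2r}$ and the natural map
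\[\U_q\otimes_{Z_\ell}\U_q^{\mathrm{op}}\to\Endo_{Z_\ell}(\U_q)\]
is an isomorphism over each $V_t$. On $W$ it is a map between vector bundles of the same rank, so the zero set of its determinant is empty or has codimension $1$. By Lemma~\ref{codim} it is empty. Thus $\U_q$ is an Azumaya algebra on $W$.
\end{proof}

\section{Prime spectrum of $\U_q$}
In this section $q$ is not a root of unity. The centre of $T$, and hence of $\U_q$, is then the Laurent polynomial algebra $Z=\K[M_0]$ spanned by the $X^z$, $z\in M_0$. We take the dimensions of the empty set and of the zero module to be $-\infty$.

\begin{lemma}\label{arith}
Let $R$ be a commutative domain that is finitely generated as a ring and let $v\in R$ be a unit of infinite order. For all but finitely many primes $\ell$, there is a homomorphism from $R$ to an algebraically closed field in which $v$ has order $\ell$.
\end{lemma}
\begin{proof}
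After inverting $1-v$, it is enough to show that $1-v^\ell$ is a non-unit for almost all $\ell$. In characteristic $0$, the equation $a+b=1$ has only finitely many solutions in units of $R$, by the theorem of Siegel, Mahler and Lang \cite{L}, and the result follows. In characteristic $p$, $v$ is transcendental over $\F_p$. By Chevalley's theorem, the image of $\Spec R\to\Spec\F_p[v]$ then omits only finitely many points.
\end{proof}

\begin{prop}\label{monomial}
If $a\in\N_0^m$ then $\GK(\U_q/\U_qX^a\U_q)\leq\dim\Sing V$.
\end{prop}
\begin{proof}
Let $R$ be the subring of $\K$ generated by $v=q^{1/2}$ and $v^{-1}$, and let $N$ be the factor of $\U(R,v)$ by the ideal generated by $X^a$. By Theorem~\ref{basis}(iii), for any homomorphism from $R$ to a field $\F$, $\F\otimes N$ is the corresponding factor of $\U(\F,v)$. By Lemma~\ref{free}, after inverting a non-zero element of $R$ we may assume that $\GK(\F\otimes N)$ is the same for all $\F$.

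The commutative algebra $\U(R,1)$ is finitely generated and free over $R$, and its fibres are the algebras $\U(\F,1)$. The locus where $\Spec\U(R,1)\to\Spec R$ is not smooth is closed, and the dimension of its fibres is generically constant. So, inverting one more element, we may assume that the singular locus of $\Spec\U(\F,1)$ has dimension $\dim\Sing V$ for every algebraically closed $\F$.

Over $\A$, the element $X^a\theta_{-a}$ is pointed at $0$, say
\[X^a\theta_{-a}=1+\sum_{p\in\Pi}c_pX^p,\]
where $\Pi$ is a finite subset of $P\setminus\{0\}$. By Lemma~\ref{arith}, we can choose an algebraically closed $\F$ in which the order of $v$ is a good prime $\ell$ exceeding $\omega(p)$ for all $p\in\Pi$. As $\omega(\ell M+M_0)\subseteq\ell\Z$, no $p\in\Pi$ lies in $\ell M+M_0$. Hence left multiplication by $X^a\theta_{-a}$ on the quantum torus over $\F$, regarded as a free module over its centre, has trace $\ell^{2r}$. This is a non-zero element of $\F$.

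Apply Theorem~\ref{azumaya} to $A=\U(\F,v)$, and let $\mathfrak m$ lie over a smooth point. Left multiplication by $X^a\theta_{-a}$ has the same trace on the free module $A_{\mathfrak m}$, so $X^a\notin\mathfrak mA$. As $A/\mathfrak mA$ is simple, $AX^aA+\mathfrak mA=A$. Therefore the finitely generated $Z_\ell$-module $\F\otimes N=A/AX^aA$ is supported over the singular locus. It follows that $\GK(\K\otimes N)=\GK(\F\otimes N)\leq\dim\Sing V$.
\end{proof}

\begin{lemma}\label{compare}
\begin{enumerate}
\item For every ideal $J$ of $Z$, $JT\cap\U_q=J\U_q$. This also holds for $\U_1$.
\item For every ideal $I$ of $\U_q$ there are an ideal $J$ of $Z$ and $a\in\N_0^m$ such that $JX^a\subseteq I\subseteq J\U_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $M=M_0\oplus M_1$. By Theorem~\ref{basis}, the $\theta_g$ and the $X^g$, $g\in M_1$, are $Z$-bases of $\U_q$ and $T$ respectively. Suppose that $f=\sum c_g\theta_g\in JT$, where $c_g\in Z$ and not all $c_g$ lie in $J$. Choose $g$ with $c_g\notin J$ and $\omega(g)$ minimal. The coefficient of $X^g$ in $f$, with respect to the $Z$-basis of $T$, is congruent to $c_g$ modulo $J$. This is a contradiction.

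(ii) The ideal $TIT$ is stable under conjugation by monomials, and the simultaneous eigenspaces for these conjugations are the $ZX^g$. So $TIT=JT$ for an ideal $J$ of $Z$, and $I\subseteq J\U_q$ by (i). Express each of a finite set of generators of $J$ as an element of $TIT$ and clear denominators on both sides. As the generators are central, this gives $JX^a\subseteq I$ for some $a\in\N_0^m$.
\end{proof}

We can now describe the ideals of $\U_q$.

\begin{theorem}\label{spec}
Suppose that $q$ is not a root of unity.
\begin{enumerate}
\item For every ideal $I$ of $\U_q$ there is an ideal $J$ of $Z$ such that $I\subseteq J\U_q$ and
\[\GK(J\U_q/I)\leq\dim\Sing V\leq m-2.\]
\item Suppose that $V$ is smooth. Then $J\mapsto J\U_q$ is a bijection from the ideals of $Z$ to those of $\U_q$, with inverse $I\mapsto I\cap Z$. It restricts to a homeomorphism $\Spec Z\to\Spec\U_q$, and every prime ideal of $\U_q$ is completely prime. In particular, $\U_q$ is a simple noetherian domain if and only if $\det\Lambda\neq0$.
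\end{enumerate}
\end{theorem}
\begin{proof}
(i) With $J$ and $a$ as in Lemma~\ref{compare}(ii), $J\U_q/I$ is a finitely generated module over $\U_q/\U_qX^a\U_q$. Now apply Proposition~\ref{monomial} and Lemma~\ref{codim}.

(ii) By (i), every ideal has the form $J\U_q$, and $J\U_q\cap Z\subseteq JT\cap Z=J$. The resulting bijection and its inverse preserve inclusions and products, so they give a homeomorphism of prime spectra. If $J$ is prime then, by Lemma~\ref{compare}(i), $\U_q/J\U_q$ embeds in $T/JT$. This is a quantum torus over the domain $Z/J$ and so is a domain.
\end{proof}

\begin{cor}\label{primitive}
If $V$ is smooth then $\U_q$ is a unique factorization domain in the sense of \cite{Ch}. Its primitive ideals are the ideals $\mathfrak n\U_q$, where $\mathfrak n$ is a maximal ideal of $Z$, and all of them are maximal.
\end{cor}
\begin{proof}
A non-zero prime ideal $J\U_q$ contains the completely prime ideal $c\,\U_q$ for some irreducible $c\in J$. This is the first assertion. The ideals $\mathfrak n\U_q$ are maximal and hence primitive.

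Conversely, let $N$ be a simple module and suppose that some $y\in Z$ does not act as a scalar. Then $N$ is a vector space over the rational function field $\K(y)$. It is also a cyclic module over $\U(\K[y],q^{1/2})$ so, by Lemma~\ref{free}, it is free over $\K[y,c^{-1}]$ for some $0\neq c\in\K[y]$. This is impossible. Thus the annihilator of $N$ meets $Z$ in a maximal ideal.
\end{proof}

The method of Proposition~\ref{monomial} also gives an analogue of Bernstein's inequality for the Weyl algebras.

\begin{prop}
If $V$ is smooth then $\GK N\geq r=\frac12\operatorname{rank}\Lambda$ for every non-zero $\U_q$-module $N$.
\end{prop}
\begin{proof}
We may assume that $N$ is cyclic. As $\U_q$ is noetherian, $N=\K\otimes N_R$ for a cyclic module $N_R$ over $\U(R,q^{1/2})$, where $R$ is a finitely generated subring of $\K$. As before, we may assume that the dimension $h(d)$ of the image of $F_d$ in $\F\otimes N_R$ is independent of $\F$, and that each $\Spec\U(\F,1)$ is smooth.

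For a large prime $\ell$, choose $\F$ by Lemma~\ref{arith} and choose a maximal ideal $\mathfrak m$ of $Z_\ell$ in the support of $N'=\F\otimes N_R$. By Theorem~\ref{azumaya}, $\dim N'/\mathfrak mN'\geq\ell^r$. By Proposition~\ref{CM}, $\dim N'/\mathfrak mN'\leq h(D'\ell)$. So $h(D'\ell)\geq\ell^r$ for all large primes $\ell$, and the result follows.
\end{proof}

In characteristic $0$, $V$ is smooth whenever the cluster algebra is locally acyclic \cite[Theorem 7.7]{Mu1}, since $B$ has full rank. There is also a combinatorial criterion for the conclusion of Theorem~\ref{spec}(ii), valid in every characteristic. Its proof adapts the lowering of exponents in \cite[Theorem 6.8]{FJ}. An index $k$ is a \emph{source or sink} of a square matrix if the non-zero entries of column $k$ all have the same sign.

\begin{prop}\label{sinks}
Suppose that the top block of $B$ can be reduced to the empty matrix by a sequence of mutations and deletions of sources or sinks. Then the conclusions of Theorem~\ref{spec}(ii) hold, whether or not $V$ is smooth.
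\end{prop}
\begin{proof}
Let $x=x_{i;t}$ and $f\in\U_q$. In $T_t$, $f$ is a finite sum of eigenvectors for conjugation by $x$, so it is killed by a product of operators $f\mapsto xf-q^jfx$. Hence $x^lf\in\U_qx$ and $fx^l\in x\U_q$ for some $l$, and the powers of $x$ form an Ore set. As $\U_q$ is noetherian, $x$ is either nilpotent or regular modulo any given prime ideal $\mathfrak P$; see \cite[Lemma 4.7]{FJ}.

Follow the given sequence from $t_0$, making no further mutations at an index once it has been deleted. Suppose that the variables deleted so far are regular modulo $\mathfrak P$ and that $k$ is deleted next, at the seed $t$. Let $x=x_{k;t}$ and $x'=x_{k;\mu_kt}$, and suppose that $x^l\in\mathfrak P$ with $l\geq1$ minimal. By \eqref{exch} and \eqref{compat}, $x^lx'$ and $x'x^l$ are linear combinations of
\[X_t^{(l-1)e_k+[b_k^t]_+}\quad\text{and}\quad X_t^{(l-1)e_k+[-b_k^t]_+},\]
and the matrix of coefficients has determinant $\pm(v^{ld_k}-v^{-ld_k})\neq0$, where $v=q^{1/2}$. So both monomials lie in $\mathfrak P$. One of them is a scalar multiple of the product of $x^{l-1}$ and a monomial in frozen and deleted variables. Hence $x^{l-1}\in\mathfrak P$, a contradiction.

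Thus all the variables of the last seed are regular modulo every prime ideal, and no proper ideal contains a monomial in them. By Lemma~\ref{opposite} we may take this seed as the initial one. Lemma~\ref{compare}(ii) then shows that every ideal has the form $J\U_q$, and the rest follows as in Theorem~\ref{spec}.
\end{proof}

Proposition~\ref{sinks} applies to every acyclic matrix. Together with Theorem~\ref{noeth} it recovers, in all characteristics, the two families of simple noetherian algebras in \cite[Corollary 6.2 and Theorem 6.8]{FJ}. In the next example only the geometric criterion is available.

\begin{example}
Let $\K$ have characteristic $0$. Consider the quiver on vertices $a,b,c,d$ with a double arrow from $b$ to $c$ and single arrows $c\to a$, $c\to d$, $a\to b$, $d\to b$ and $a\to d$. It comes from a torus with one boundary component and one marked point, so it has a reddening sequence \cite{Mi}. Every mutation gives an isomorphic quiver, so no seed has a source or sink. Here $\det B=4$ and there is a non-singular $\Lambda$ with all $d_k=2$.

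The exchange polynomials at $a,b,c,d$ are $c+bd$, $c^2+ad$, $b^2+ad$ and $b+ac$. The elements
\begin{gather*}
f_1=\frac{b^2+c^2+ad}{bc},\qquad f_2=\frac{ad^2+ac^2+bc+b^2d}{acd},\\
f_3=\frac{a^2d+ac^2+bc+b^2d}{abd},
\end{gather*}
which appear in \cite{MM}, are Laurent polynomials in the initial seed and its four neighbours. So they lie in $\U_1$, by \cite[Corollary 1.9]{BFZ}. They satisfy
\[bf_1f_3-cf_3-bf_2-af_1=1,\]
so $V$ is covered by the open sets $a\neq0$, $b\neq0$ and $c\neq0$. By the same result of \cite{BFZ}, these are the cluster varieties obtained by freezing $a$, $b$ and $c$. Freezing $b$ or $c$ leaves an acyclic quiver, as does freezing $a$ and then mutating at $d$. Hence $V$ is smooth, by \cite[Theorem 7.7]{Mu1}, and $\U_q$ is a simple noetherian domain.
\end{example}

\begin{rmk}\label{question}
Smoothness is not necessary for the conclusions of Theorem~\ref{spec}(ii) in positive characteristic. For example, if $m=2$, $n=1$ and $b_1=2e_2$ then $V$ is the surface $xx'=1+y^2$. This is singular in characteristic $2$, yet Proposition~\ref{sinks} applies. We know of no matrix with a reddening sequence for which those conclusions fail, but for general singular $V$ we have proved only the bound in Theorem~\ref{spec}(i).
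\end{rmk}

\section{Poisson structures}
In this section $\K$ has characteristic $0$. By Theorem~\ref{basis}, $\U(\K[v^{\pm1}],v)$ is a free $\K[v^{\pm1}]$-module whose fibres are the algebras $\U_q$ and, at $v=1$, $\U_1$. So $\U_1$ is the semiclassical limit of this family, in the sense of \cite{G}, with the bracket induced by $(ff'-f'f)/(v-v^{-1})$. In each seed it is log-canonical:
\[\{X_t^g,X_t^h\}=\Lambda_t(g,h)X_t^{g+h}.\]
The Poisson centre is $Z=\K[M_0]$. The geometric content of the next theorem, that the smooth locus of $V$ is a single torus orbit of symplectic leaves, is due to Muller, Nguyen, Trampel and Yakimov \cite{MNTY}. We include the short argument.

\begin{theorem}\label{Pspec}
The variety $V$ is smooth if and only if every Poisson ideal of $\U_1$ has the form $J\U_1$ for an ideal $J$ of $Z$. In particular, $\U_1$ is Poisson simple if and only if $V$ is smooth and $\det\Lambda\neq0$.
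\end{theorem}
\begin{proof}
Suppose that $V$ is smooth. As the $b_k$ are linearly independent modulo $M_0$, there are linear forms $\eta_1,\dots,\eta_{m-2r}:M\to\Q$ that vanish on $P$ and are linearly independent on $M_0$. Let $\partial_i$ be the derivation $X^g\mapsto\eta_i(g)X^g$. It is a derivation of the bracket, and every pointed element is an eigenvector for it. So it preserves $\U_1$ and acts diagonally on the monomials of each seed.

Let $\pi$ be the Poisson bivector. On each torus $V_t$, the Hamiltonian vector fields span the common kernel of the differentials of the $X^z$, $z\in M_0$, and the $\partial_i$ span a complement. Hence the section
\[\pi^r\wedge\partial_1\wedge\dots\wedge\partial_{m-2r}\]
of the anticanonical line bundle has no zeros on any $V_t$. By Lemma~\ref{codim} it has none on $V$. So the Hamiltonian vector fields and the $\partial_i$ span every tangent space.

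For $a\in\N_0^m$, the Poisson ideal generated by $X^a$ is stable under all these vector fields. It can therefore have no zero, since a suitable derivative of an element of least order of vanishing would have smaller order. Thus it is $\U_1$.

Now let $I$ be a Poisson ideal. The ideal $IT$ of the commutative torus is stable under the operators $X^{-g}\{X^g,-\}$, whose simultaneous eigenspaces are the $ZX^h$. So $IT=JT$ for an ideal $J$ of $Z$, and $I\subseteq J\U_1$ by Lemma~\ref{compare}(i). The Poisson ideal $\{f\in\U_1:Jf\subseteq I\}$ contains some $X^a$ and so contains $1$. Hence $I=J\U_1$.

For the converse, the ideal of $\Sing V$ is stable under all derivations \cite{Se}, so it is Poisson. It contains $x_{1;t_0}\cdots x_{n;t_0}$. If it has the form $J\U_1$ then $JT=T$, whence $J=Z$ and $\Sing V$ is empty.
\end{proof}

\begin{cor}\label{homeo}
Suppose that $q$ is not a root of unity and that $V$ is smooth. The linear isomorphism $\U_q\to\U_1$ given by $\theta_g\mapsto\theta_g$ induces a bijection from the ideals of $\U_q$ to the Poisson ideals of $\U_1$. This restricts to homeomorphisms from the prime spectrum to the Poisson prime spectrum and from the primitive spectrum to the Poisson primitive spectrum.
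\end{cor}
\begin{proof}
By Theorem~\ref{basis}(ii) the map is $Z$-linear, so it sends $J\U_q$ to $J\U_1$. Theorems~\ref{spec} and \ref{Pspec} give the bijection, which preserves inclusions in both directions. By Lemma~\ref{compare}(i), $J\U_1$ is prime if and only if $J$ is prime. The Poisson core of a maximal ideal $\mathfrak m$ of $\U_1$ is $(\mathfrak m\cap Z)\U_1$, so the Poisson primitive ideals correspond to the maximal ideals of $Z$. The result now follows from Theorem~\ref{spec} and Corollary~\ref{primitive}.
\end{proof}

\end{document}
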